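\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,mathpazo}

\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\uK}{\underline K}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\fib}{fib}
\newcommand{\colim}{\operatornamewithlimits{colim}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}[equation]{Remark}

\title[A short proof of Eilenberg-Moore convergence]{A short proof of
Eilenberg-Moore convergence for Morava $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

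\begin{abstract}
We give a short proof of Bauer's theorem that the Eilenberg-Moore spectral
sequence in $K(n)$-homology Ind-converges over any base whose homotopy is a
finite $p$-group vanishing in degree $n+1$. The only computation we use is
the Ravenel-Wilson Hopf ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be the homotopy pullback of a diagram of spaces
$E_1 \to B \leftarrow E_2$, and let $K=K(n)$ be Morava $K$-theory of height
$n\geq 1$ at an odd prime $p$. Write $K[X]=K\wedge X_+$. The cobar
construction $C^\bullet_B(E_1,E_2)=E_1\times B^\bullet\times E_2$ gives a
tower of $K$-modules
\[
T^s(E_1,E_2)=\Tot^s K[C_B^\bullet(E_1,E_2)]
\]
under $K[F]$. The spectral sequence of this tower is the Eilenberg-Moore
spectral sequence (EMSS)
\[
E^2_{**}=\Cotor^{K_*B}_{**}(K_*E_1,K_*E_2)\Longrightarrow K_*F.
\]
As $K$ is periodic, connectivity estimates say nothing about its convergence,
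which can fail even when $B$ is simply connected. The purpose of this paper is
to give a simple proof of the following result \cite[Theorem~1.1]{bauer}.

\begin{thm}[Bauer]\label{main}
Suppose that $\pi_*B$ is a finite graded $p$-group and that $\pi_{n+1}B=0$.
Then the EMSS is Ind-convergent for all $E_1$ and $E_2$. If $E_1$ and $E_2$
have the homotopy type of finite complexes, then it is pro-constantly
convergent, and $K_*F$ is finite-dimensional over $K_*$.
\end{thm}

We briefly recall what is known. For ordinary homology, convergence is
governed by the nilpotence of the action of $\pi_1B$ on the homology of the
fiber, as Dwyer showed \cite{dwyer}. For periodic theories, special classes of
base spaces were treated by Tamaki \cite{tamaki} and by Jeanneret and Osse
\cite{jo}. Bauer proves Theorem~\ref{main} by determining all differentials
for the path fibration over each $K(\Z/p,q)$, starting from the work of
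Ravenel and Wilson \cite{rw}. He then climbs the Postnikov tower with the help
of a rectification theorem for ind-pro-systems of parametrized spectra.

A second approach is due to Hopkins and Lurie \cite[\S 5.4]{hl}; it was
axiomatized and extended to the telescopic setting by Barthel, Carmeli,
Schlank and Yanovski \cite{bcsy}. There the Eilenberg-Moore theorem follows
from a structure theorem for local systems of modules over Lubin-Tate theory.
This in turn rests on two substantial results, $K(n)$-local ambidexterity and
a Fourier equivalence of $E_\infty$-algebras \cite[Corollary~5.3.26]{hl}. Our
proof is closest to this second approach. It needs neither of those two
results, nor Lubin-Tate theory, and it involves no computation of
differentials.

The two kinds of convergence in the theorem are defined as follows. The EMSS
is \emph{pro-constantly convergent} if $K_*F\to\{\pi_*T^s(E_1,E_2)\}_s$ is an
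isomorphism of pro-$K_*$-modules. Now take $E_1$ and $E_2$ to be CW-complexes,
let $\alpha=(X_1,X_2)$ run through the pairs of finite subcomplexes, and let
$F_\alpha\subseteq F$ be the homotopy pullback of $X_1\to B\leftarrow X_2$.
Each finite subcomplex $F'$ of a CW-model of $F$ maps into some $F_\alpha$, so
there are maps
\begin{equation}\label{comparison}
\{K_*F'\}_{F'}\longrightarrow\{K_*F_\alpha\}_\alpha\longrightarrow
\bigl\{\{\pi_*T^s(X_1,X_2)\}_s\bigr\}_\alpha .
\end{equation}
The EMSS is \emph{Ind-convergent} if their composite is an isomorphism of
ind-pro-$K_*$-modules.

Like Bauer, we argue in three steps, but we carry a different property through
the induction. Call a connected space $B$ \emph{unipotent} if the free
$K[\Omega B]$-module of rank one can be built from the trivial module $K$ by
finitely many shifts, cofibers and retracts. The definition for arbitrary
spaces is given in Section~\ref{localsystems}.

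\begin{thm}\label{em}
The space $K(\Z/p,m+1)$ is unipotent for every $m\geq0$ with $m\neq n$.
\end{thm}

This is the heart of the matter, and the idea is quickly told. For $m<n$, let
$G=K(\Z/p,m)$ act on $K(\Z/p,n-m)\times K(\Z/p,n)$ by the shear
\[
g\cdot(t,z)=(t,\;z+g\circ t),
\]
where $\circ$ represents the cup product. The action is trivial over $t=0$,
and the first factor is connected. So over any finite subcomplex of that
factor we obtain a $K[G]$-module which is built, cell by cell, from trivial
modules. On the other hand, $\circ$ is nondegenerate in $K$-homology, and for a
large subcomplex this forces the module to contain a free summand.

The other two steps are formal.

\begin{thm}\label{total}
If $B$ is unipotent, then the EMSS of every diagram $E_1\to B\leftarrow E_2$
is Ind-convergent. It is pro-constantly convergent if $E_1$ has the homotopy
type of a finite complex, and $K_*F$ is finite-dimensional if both $E_1$ and
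$E_2$ do.
\end{thm}

\begin{thm}\label{trans}
Let $f\colon B\to B'$ be a map. If $B'$ and all homotopy fibers of $f$ are
unipotent, then $B$ is unipotent.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Discrete spaces are unipotent (see Section~\ref{localsystems}). A nontrivial
finite $p$-group $\pi$ has a normal subgroup $\pi'$ of index $p$, which gives
a fibration
\[
K(\pi',q)\to K(\pi,q)\to K(\Z/p,q).
\]
By Theorems~\ref{em} and~\ref{trans} and induction on the order of $\pi$, the
space $K(\pi,q)$ is unipotent whenever $q\geq1$ and $q\neq n+1$. The Postnikov
tower of $B$ over $\pi_0B$ is finite and its fibers are of this form. Hence
$B$ is unipotent by Theorem~\ref{trans}, and Theorem~\ref{total} applies.
\end{proof}

Several ideas here are borrowed. The link between unipotence and the EMSS
comes from \cite[\S 5.4]{hl} and from Mathew, Naumann and Noel
\cite[\S 7]{mnn}; those authors allow arbitrary colimits, and our use of the
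word is a finite variant of theirs. The thick subcategory argument for
pro-constancy is standard in the theory of nilpotent descent, for which see
also \cite{mnn}. The use of the complementary Eilenberg-Mac~Lane space is
suggested by the Fourier transform of \cite{hl,bcsy}. The nondegeneracy of
$\circ$ is a form of the duality found by Buchstaber and Lazarev \cite{bl}; we
prove it directly. What we add is the shear action and its free summand, which
lead from this statement about homology groups straight to unipotence.

Section~\ref{localsystems} fixes the language.
Theorems~\ref{total}, \ref{trans} and~\ref{em} are proved in
Sections~\ref{totalsection}, \ref{transsection} and~\ref{emsection},
respectively.

\section{Local systems of $K$-modules}\label{localsystems}

We work in $\infty$-categories, so limits, colimits, fibers and pullbacks of
spaces and spectra are meant in the homotopy invariant sense. Fix an
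$A_\infty$-structure refining the usual homotopy commutative product on $K$
\cite{robinson}, and let $\Mod_K$ be the category of left $K$-modules. Since
$K_*=\F_p[v_n^{\pm1}]$ is a graded field, every $K$-module is a sum of shifts
of $K$.

For an object $M$ of a stable category, $\thick(M)$ denotes the smallest full
subcategory that contains $M$ and is closed under shifts, cofibers and
retracts. An exact functor $\phi$ carries $\thick(M)$ into $\thick(\phi M)$.

A \emph{local system} on a space $B$ is a functor $B\to\Mod_K$. Local systems
form a stable category $\Loc(B)$, and $\uK$ denotes the constant system with
value $K$. For $f\colon B\to B'$, restriction $f^*$ has a left adjoint $f_!$,
given by colimits over the fibers of $f$. Both functors are exact.

A space $X$ over $B$, with fibers $X_b$, defines a local system
\[
L_B(X)\colon b\mapsto K[X_b].
\]
For example, $L_B(B)=\uK$. Passage to fibers identifies spaces over $B$ with
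functors from $B$ to spaces, the total space being recovered as the colimit.
As $K[-]$ preserves colimits, so does $L_B$, and there are natural
equivalences
\begin{equation}\label{basechange}
f_!L_B(X)\simeq L_{B'}(X),\qquad f^*L_{B'}(X')\simeq L_B(B\times_{B'}X').
\end{equation}

\begin{defn}
A local system on $B$ is \emph{unipotent} if it lies in $\thick(\uK)$. The
space $B$ is \emph{unipotent} if $L_B(\{b\})$ is unipotent for every point
$b\in B$.
\end{defn}

A discrete space is unipotent, because $L_B(\{b\})$ is then a summand of
$\uK$. If $B=BG$ for a topological group $G$, evaluation at the base point
identifies $\Loc(B)$ with the category of left $K[G]$-modules. It takes $\uK$
to the trivial module $K$ and $L_B(\{b\})$ to $K[G]$, so we recover the
definition in the introduction.

Finally, for $M\in\Loc(B)$ and $g\colon Y\to B$, let
\[
M[Y]=\colim_Y g^*M\in\Mod_K
\]
be the homology spectrum of $Y$ with coefficients in $M$. It is exact in $M$
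and functorial in the space $Y$ over $B$. By \eqref{basechange},
\begin{equation}\label{coefficients}
L_B(X)[Y]\simeq K[X\times_BY],
\end{equation}
naturally in $X$ and $Y$.

\section{Convergence over a unipotent base}\label{totalsection}

In this section we prove Theorem~\ref{total}. Fix $g\colon Y\to B$. The cobar
construction
\[
W^\bullet=C_B^\bullet(B,Y)=B\times B^\bullet\times Y
\]
is a cosimplicial space over $B$ by the first projection. It is coaugmented by
$Y$, through $y\mapsto(g(y),y)$. For a local system $M$ on $B$, put
\[
D^s(M)=\fib\bigl(M[Y]\to\Tot^sM[W^\bullet]\bigr).
\]
This is a tower of exact functors of $M$. Since
$X\times_BW^\bullet=C^\bullet_B(X,Y)$, formula \eqref{coefficients} gives a
fiber sequence of towers
\begin{equation}\label{error}
D^s(L_B(X))\to K[X\times_BY]\to T^s(X,Y).
\end{equation}

\begin{lemma}\label{prozero}
If $M$ is unipotent, there is an $r$ such that
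$\pi_*D^{s+r}(M)\to\pi_*D^s(M)$ is zero for all $s\geq 0$.
\end{lemma}

\begin{proof}
The conclusion is inherited by shifts and retracts. If it holds for the outer
terms of a cofiber sequence $M'\to M\to M''$, with constants $r'$ and $r''$,
then the long exact sequences show that it holds for $M$ with constant
$r'+r''$. So it suffices to treat $M=\uK$, where we show that $r=1$ works.

Let $N^\bullet$ be the normalized cochain complex of $K_*W^\bullet$. Deleting
the first coordinate is an extra codegeneracy for $Y\to W^\bullet$, so
\[
0\to K_*Y\to N^0\to N^1\to\cdots
\]
is exact. Write $D^s=D^s(\uK)$ and $D^{-1}=K[Y]$. Up to shifts of degree, the
layers of the Tot-tower give long exact sequences
\[
\cdots\to\pi_*D^s\to\pi_*D^{s-1}\xrightarrow{\,j_s\,}N^s
\xrightarrow{\,\partial\,}\pi_*D^s\to\cdots,
\]
in which $j_0$ is the coaugmentation and $j_{s+1}\partial$ is the differential
of $N^\bullet$, up to sign. The map $j_0$ is injective. If $j_s$ is injective,
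then $\pi_*D^s\to\pi_*D^{s-1}$ is zero and $\partial$ is onto. Moreover, if
$j_{s+1}\partial z=0$, then $z$ is a coboundary in the augmented complex. Thus
$z$ lies in the image of $j_s$, and $\partial z=0$. So $j_{s+1}$ is injective
as well, and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{total}]
Let $X$ be a finite complex over $B$. It is a finite colimit of points over
$B$, so $L_B(X)$ is unipotent. By Lemma~\ref{prozero} and \eqref{error}, the
map
\[
K_*(X\times_BY)\to\{\pi_*T^s(X,Y)\}_s
\]
has pro-zero kernel and cokernel. This is pro-constant convergence. If $Y$ is
a finite complex too, then $\pi_*M[Y]$ is finite-dimensional for $M=\uK$, and
hence for all unipotent $M$. Taking $M=L_B(X)$, we see that $K_*(X\times_BY)$
is finite-dimensional.

Now let $E_1$ and $E_2$ be arbitrary. We have just shown that the second map
in \eqref{comparison} is a pro-isomorphism for each $\alpha$. The first is a
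map between filtered systems of finite-dimensional $K_*$-modules, and it
induces an isomorphism on colimits, both of which are $K_*F$. On such systems
the colimit functor is fully faithful, because
\[
\lim_i\colim_j\Hom(P_i,Q_j)=\Hom(\colim_iP_i,\colim_jQ_j)
\]
when the $P_i$ are finite-dimensional. So the first map is an ind-isomorphism.
\end{proof}

\section{Transitivity of unipotence}\label{transsection}

Passing from the base and the fibers to the total space takes one application
of each formula in \eqref{basechange}.

\begin{proof}[Proof of Theorem~\ref{trans}]
Let $b\in B$, and let $i\colon X\to B$ be the fiber of $f$ over $f(b)$. Since
$X$ is unipotent,
\[
L_B(\{b\})\simeq i_!L_X(\{b\})\in\thick(i_!\uK).
\]
Since $B'$ is unipotent,
\[
i_!\uK\simeq L_B(X)\simeq f^*L_{B'}(\{f(b)\})\in\thick(f^*\uK)=\thick(\uK).
\]
Hence $L_B(\{b\})\in\thick(\uK)$.
\end{proof}

\section{The shear action on Eilenberg-Mac Lane spaces}\label{emsection}

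It remains to prove Theorem~\ref{em}. Let $H_q$ be the realization of the
reduced free simplicial $\F_p$-vector space on $S^q=(S^1)^{\wedge q}$. It is a
CW-complex and a topological abelian group of type $K(\Z/p,q)$. The smash
product of spheres induces strictly biadditive maps
$\circ\colon H_m\times H_q\to H_{m+q}$ which represent the cup product.

\subsection{The Hopf ring}

Addition in $H_q$ makes $K_*H_q$ a bicommutative Hopf algebra. We write its
product as juxtaposition, its unit as $1$, its counit as $\epsilon$, and its
coproduct as $\Psi y=\sum y'\otimes y''$. The maps $\circ$ induce associative
pairings $K_*H_m\otimes K_*H_q\to K_*H_{m+q}$, which are maps of coalgebras.
All classes will turn out to have even degree, and biadditivity gives
\begin{equation}\label{distributive}
(x_1x_2)\circ y=\sum(x_1\circ y')(x_2\circ y''),\qquad
1\circ y=\epsilon(y)1,\qquad x\circ1=\epsilon(x)1.
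\end{equation}

We quote the following from \cite[\S 5 and Theorem~9.2]{rw}.

\begin{thm}[Ravenel-Wilson]\label{rwthm}
The module $K_*H_1$ has a basis $1=a_0,a_1,\dots,a_{p^n-1}$ with $|a_j|=2j$
and $\Psi a_j=\sum_i a_i\otimes a_{j-i}$. The classes $a_{(i)}=a_{p^i}$
satisfy
\[
a_{(i)}\circ a_{(j)}=-a_{(j)}\circ a_{(i)},\qquad a_{(i)}\circ a_{(i)}=0.
\]
For $I=\{i_1<\dots<i_q\}\subseteq\{0,\dots,n-1\}$, put
$a_I=a_{(i_1)}\circ\dots\circ a_{(i_q)}$, with $a_\emptyset=[1]-[0]\in
K_0H_0$. Then $K_*H_q$ is the commutative $K_*$-algebra generated by the $a_I$
with $|I|=q$, subject only to the relations
\[
a_I^p=\begin{cases}\pm v_n\,a_{I+1}&\text{if }n-1\in I,\\
0&\text{otherwise.}\end{cases}
\]
Here $I+1$ is the translate of $I$ modulo $n$.
\end{thm}

In particular, the monomials in the $a_I$ with all exponents less than $p$
form a basis of $K_*H_q$, which has dimension $p^{\binom nq}$. There are three
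cases.
\begin{itemize}
\item If $q>n$, then $K_*H_q=K_*$.
\item If $q=n$, then $K_*H_n=K_*[a]/(a^p-uv_na)$, where
$a=a_{\{0,\dots,n-1\}}$ and $u=\pm1$.
\item If $q<n$, the relations eliminate the generators $a_I$ with $0\in I$,
and $K_*H_q$ is a tensor product of truncated polynomial algebras on the
remaining ones. Let $\sigma_q$ be the product of the highest nonzero powers of
these. Every nonzero homogeneous ideal contains $\sigma_q$.
\end{itemize}

We also use the classical structure theorem for Hopf algebras
\cite[\S 14.4]{waterhouse}: a finite-dimensional commutative Hopf algebra over
$\F_p$ which is a local ring is isomorphic, as an algebra, to
\begin{equation}\label{borel}
\F_p[t_1,\dots,t_d]/(t_1^{p^{e_1}},\dots,t_d^{p^{e_d}})
\quad\text{with all }e_i\geq1.
\end{equation}

\begin{prop}\label{nondegenerate}
Let $0\leq m<n$ and $q=n-m$. For every nonzero homogeneous $x\in K_*H_m$ there
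is a homogeneous $y\in K_*H_q$ with $x\circ y\neq0$.
\end{prop}

\begin{proof}
Set $v_n=u$ to obtain ungraded Hopf algebras $A_k=K_*H_k/(v_n-u)$ over $\F_p$.
Nonzero homogeneous classes remain nonzero in $A_k$. As
$A_n=\F_p[a]/(a^p-a)$, there is an algebra map $\chi\colon A_n\to\F_p$ with
$\chi(a)=1$. Let $R$ be the Hopf algebra dual to $A_q$. By
\eqref{distributive},
\[
\Phi\colon A_m\to R,\qquad\Phi(x)(y)=\chi(x\circ y),
\]
is an algebra map. It suffices to show that $\Phi$ is injective. Its source
and target have the same dimension, so we may show instead that it is onto.

We first bound the number of generators of $R$. For a finite-dimensional
cocommutative coalgebra over $\F_p$, let $V$ be the transpose of the $p$th
power map of the dual algebra. It is natural and compatible with tensor
products, so on the $A_k$ it respects both the product and $\circ$. The
coproduct of $A_1$ gives $Va_{(0)}=0$ and $Va_{(i)}=a_{(i-1)}$ for $i>0$. Thus
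in $A_q$ we have
\[
Va_J=0\quad\text{if }0\in J,\qquad Va_J=a_{J-1}\quad\text{if }0\notin J.
\]
As $q\geq1$, the map $V^n$ kills all the generators $a_J$, and so
$V^ny=\epsilon(y)1$ for all $y$. Therefore the ideal
$\m=\{\rho\in R\mid\rho(1)=0\}$ consists of nilpotent elements. So $R$ is
local, and it has the form \eqref{borel} with $d=\dim\m/\m^2$. The $p$th power
map of this algebra has rank $p^{-d}\dim R$. The image of its transpose $V$
contains all monomials in the $a_J$ with $n-1\notin J$, so this rank is at
least $p^{\binom{n-1}q}$. It follows that
\[
d\leq\binom nq-\binom{n-1}q=\binom{n-1}{q-1}.
\]

Now let $J$ and $J'$ range over the $\binom{n-1}{q-1}$ subsets of size $q$
that contain $0$. Since $a_{(0)}$ is primitive and $\circ$ is a coalgebra map,
the identity $1\circ y=\epsilon(y)1$ shows that $a_{J'}$ is primitive. Hence
every element of $\m^2$ vanishes on $a_{J'}$. Let $J^c$ be the complement of
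$J$ in $\{0,\dots,n-1\}$. Then $\Phi(a_{J^c})\in\m$ by \eqref{distributive},
and the anticommutativity of the $a_{(i)}$ gives
\[
\Phi(a_{J^c})(a_{J'})=\chi(a_{J^c}\circ a_{J'})=
\begin{cases}\pm1&\text{if }J=J',\\0&\text{otherwise.}\end{cases}
\]
So the elements $\Phi(a_{J^c})$ are linearly independent in $\m/\m^2$. By the
bound on $d$ they span it. Since $\m$ is nilpotent, they generate the algebra
$R$.
\end{proof}

\subsection{A unipotent module with a free summand}

Fix $0\leq m<n$, and put $G=H_m$, $\sigma=\sigma_m$ and $q=n-m$. For a map
$\tau\colon X\to H_q$, let $S(X)$ be the space $X\times H_n$ with the
$G$-action
\[
g\cdot(t,z)=(t,\;z+g\circ\tau(t)).
\]

\begin{lemma}\label{shear}
If $X$ is a finite complex, the $K[G]$-module $K[S(X)]$ lies in $\thick(K)$.
\end{lemma}

\begin{proof}
The functor $X\mapsto K[S(X)]$, from spaces over $H_q$ to $K[G]$-modules,
preserves weak equivalences and homotopy pushouts. Indeed, both properties can
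be checked on the underlying spectrum $K[X\times H_n]$. By induction on the
dimension and the number of cells, we may therefore assume that $X$ is a
single point $t\in H_q$.

Since $q\geq1$, there is a path from $t$ to $0$ in $H_q$. It gives
equivalences of $K[G]$-modules
\[
K[S(\{t\})]\xrightarrow{\ \simeq\ }K[S([0,1])]
\xleftarrow{\ \simeq\ }K[S(\{0\})].
\]
The action on $S(\{0\})=H_n$ is trivial, and $K_*H_n$ is finite-dimensional.
So the last module is a finite sum of shifts of the trivial module $K$.
\end{proof}

The next lemma is the familiar argument by which a free summand is split off a
modular representation of a $p$-group, with $\sigma$ in the role of the norm
element.

\begin{lemma}\label{split}
Let $M$ be a $K[G]$-module and let $w\in\pi_kM$ satisfy $\sigma w\neq0$. Then
$\Sigma^kK[G]$ is a retract of $M$.
\end{lemma}

\begin{proof}
Choose a map of $K$-modules $\lambda\colon M\to\Sigma^lK$ with
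$\lambda_*(\sigma w)\neq0$. The forgetful functor from $K[G]$-modules to
$K$-modules has right adjoint $\Hom_K(K[G],-)$. Let $\tilde\lambda$ be the
adjoint of $\lambda$, and consider the maps of $K[G]$-modules
\[
\Sigma^kK[G]\xrightarrow{\ w\ }M\xrightarrow{\ \tilde\lambda\ }
\Hom_K(K[G],\Sigma^lK).
\]
On homotopy groups, the kernel of the composite is a homogeneous ideal of
$K_*G$. It does not contain $\sigma$, because $\lambda$ factors through
$\tilde\lambda$ as a map of $K$-modules. So the kernel is zero. The homotopy
of the target is a shift of $K^{-*}G$, which has the same finite dimension as
$K_*G$. Hence the composite is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{em}]
We have $K(\Z/p,m+1)\simeq BG$ with $G=H_m$, and we must show that
$K[G]\in\thick(K)$. If $m>n$, the augmentation $K[G]\to K$ is an equivalence.

Let $m<n$. By Proposition~\ref{nondegenerate} there is a homogeneous
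$y\in K_*H_q$ with $\sigma\circ y\neq0$. It comes from a class
$\tilde y\in K_*X$ for some finite subcomplex $X\subseteq H_q$. Let
$w\in K_*S(X)$ be the image of $\tilde y$ under $t\mapsto(t,0)$. The
projection $S(X)\to H_n$ sends $g\cdot(t,0)$ to $g\circ t$, so it sends
$\sigma w$ to $\sigma\circ y$. Thus $\sigma w\neq0$. By Lemma~\ref{split}, a
shift of $K[G]$ is a retract of $K[S(X)]$, which lies in $\thick(K)$ by
Lemma~\ref{shear}.
\end{proof}

\begin{remark}
The proof shows why $\pi_{n+1}$ is exceptional. For $m=n$ the complementary
space is $H_0=\Z/p$. It is not connected, so the path used in
Lemma~\ref{shear} does not exist.
\end{remark}

\begin{thebibliography}{BCSY24}

\bibitem[Bau08]{bauer}
Tilman Bauer.
\newblock Convergence of the Eilenberg-Moore spectral sequence for generalized
cohomology theories.
\newblock Preprint, arXiv:0803.3798, 2008.

\bibitem[BCSY24]{bcsy}
Tobias Barthel, Shachar Carmeli, Tomer~M. Schlank, and Lior Yanovski.
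\newblock The chromatic Fourier transform.
\newblock {\em Forum Math. Pi}, 12, 2024. arXiv:2210.12822.

\bibitem[BL07]{bl}
Victor Buchstaber and Andrey Lazarev.
\newblock Dieudonn\'e modules and $p$-divisible groups associated with Morava
$K$-theory of Eilenberg-Mac~Lane spaces.
\newblock {\em Algebr. Geom. Topol.}, 7:529--564, 2007.

\bibitem[Dwy74]{dwyer}
W.~G. Dwyer.
\newblock Strong convergence of the Eilenberg-Moore spectral sequence.
\newblock {\em Topology}, 13:255--265, 1974.

\bibitem[HL13]{hl}
Michael Hopkins and Jacob Lurie.
\newblock Ambidexterity in $K(n)$-local stable homotopy theory.
\newblock Preprint, 2013.

\bibitem[JO99]{jo}
A.~Jeanneret and A.~Osse.
\newblock The Eilenberg-Moore spectral sequence in $K$-theory.
\newblock {\em Topology}, 38(5):1049--1073, 1999.

\bibitem[MNN17]{mnn}
Akhil Mathew, Niko Naumann, and Justin Noel.
\newblock Nilpotence and descent in equivariant stable homotopy theory.
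\newblock {\em Adv. Math.}, 305:994--1084, 2017.

\bibitem[Rob89]{robinson}
Alan Robinson.
\newblock Obstruction theory and the strict associativity of Morava
$K$-theories.
\newblock In {\em Advances in homotopy theory (Cortona, 1988)}, volume 139 of
{\em London Math. Soc. Lecture Note Ser.}, pages 143--152. Cambridge Univ.
Press, 1989.

\bibitem[RW80]{rw}
Douglas~C. Ravenel and W.~Stephen Wilson.
\newblock The Morava $K$-theories of Eilenberg-Mac~Lane spaces and the
Conner-Floyd conjecture.
\newblock {\em Amer. J. Math.}, 102(4):691--748, 1980.

\bibitem[Tam94]{tamaki}
Dai Tamaki.
\newblock A dual Rothenberg-Steenrod spectral sequence.
\newblock {\em Topology}, 33(4):631--662, 1994.

\bibitem[Wat79]{waterhouse}
William~C. Waterhouse.
\newblock {\em Introduction to affine group schemes}, volume~66 of
{\em Graduate Texts in Mathematics}.
\newblock Springer-Verlag, New York, 1979.

\end{thebibliography}

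\end{document}
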